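\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\title{On the domination number of the queen's graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for some $c>0$ and all large $n$, at least $(\frac12+c)n$ queens are needed to dominate the $n\times n$ chessboard. This improves the leading term of the classical bound $(n-1)/2$ and disproves the conjecture that $2k+1$ queens always suffice on the board of side $4k+1$. Along the way, we describe the coverings of the board by $n/2+o(n)$ lines in each of the four directions of the root system $B_2$.
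\end{abstract}

\section{Introduction}

Let $n$ be a positive integer and put $I_n:=\{-\lfloor n/2\rfloor,\ldots,\lceil n/2\rceil-1\}$. The \textbf{board} of side $n$ is $I_n\times I_n$. A \textbf{queen} placed at $(p,q)$ controls the four lines
$$
x=p,\qquad y=q,\qquad x+y=p+q,\qquad x-y=p-q.
$$
Thus a set of queens defines an arrangement of translates of the lines $xy(x^2-y^2)=0$. The \textbf{queen's graph} $Q_n$ has the points of the board as vertices, two of them being adjacent when they lie on such a line.

\begin{define}
A set of queens on the board is \textbf{dominating} if its lines cover the board. The \textbf{domination number} $\gamma(Q_n)$ is the least size of a dominating set.
\end{define}

The determination of $\gamma(Q_n)$ goes back to de Jaenisch \cite{J} in 1862, and it is one of the problems from which domination in graphs arose. See \cite{C,W3} and \cite[Problem C18]{G} for surveys. The bound $\gamma(Q_n)\ge (n-1)/2$ is due to Raghavan and Venkatesan \cite{RV} and to Spencer, see \cite{C}. Weakley \cite{W1} showed that $\gamma(Q_{4k+1})\ge 2k+1$. To our knowledge, the best general estimates are the following.

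\begin{theorem}[\cite{FW,BM}]\label{known}
For $n\ne 3,11$ one has $\lceil n/2\rceil\le\gamma(Q_n)\le \frac{101}{200}n+O(1)$.
\end{theorem}

The computed values stay very close to the lower bound, which led to the next conjecture.

\begin{conj}[see \cite{OW}]\label{conj}
For every $k\ge0$ one has $\gamma(Q_{4k+1})=2k+1$.
\end{conj}

\"Osterg\aa rd and Weakley \cite{OW} completed its verification for $k\le 32$. If it were true, then $\gamma(Q_n)$ would be $n/2+O(1)$, because $\gamma(Q_{n+1})\le\gamma(Q_n)+1$. Our main result shows that even the leading term of this prediction is wrong.

\begin{theorem}\label{main}
There are $c>0$ and $n_0$ such that
$$
\gamma(Q_n)\ge \left(\tfrac12+c\right)n\qquad\text{for all } n\ge n_0.
$$
In particular, Conjecture \ref{conj} fails for all but finitely many $k$.
\end{theorem}

The same bound holds a fortiori for dominating sets of non-attacking queens. Our proof uses compactness and gives no explicit value of $c$ or $n_0$.

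One may also forget the queens and choose the lines of the four directions independently. This relaxation was solved by Karandikar and Dutta \cite{KD}, and $n/2+O(1)$ lines in each direction are enough for it. So Theorem \ref{main} has to use the fact that the lines meet four at a time. To exploit this, we first describe all almost optimal solutions of the relaxed problem. A precise form is Theorem \ref{classification}, which has the following consequence.

\begin{theorem}\label{stability}
For every $\varepsilon>0$ there is $\delta>0$ such that the following holds for large $n$. Suppose that the board is covered by at most $(\frac12+\delta)n$ lines in each of the four directions. Then, for some $\nu\in\{1,2,3,4\}$, the set of unused columns and the set of unused rows each differ in at most $\varepsilon n$ elements from a union of two arithmetic progressions of difference $\nu$.
\end{theorem}

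Three ingredients come from earlier work. The count along the border of the unused rows and columns is the classical proof of the lower bound, see \cite{RV,W1}. The identity $(x+y)^2+(x-y)^2=2x^2+2y^2$ was applied in \cite{W2,OW}, under the name of Parallelogram Law, to dominating sets that occupy every other row and column. Limit measures of queen configurations were used by Simkin \cite{S} in the $n$-queens problem.

In \S\ref{sec:background} we set up covers and the border count. In \S\ref{sec:periodic} we show that almost optimal covers are almost periodic with a bounded period, so that they have limits. These limits are described in \S\ref{sec:tight}, where Theorem \ref{stability} is proved. In \S\ref{sec:queens} we show that none of them comes from queens, which gives Theorem \ref{main}.

\section{Preliminaries and first estimates}\label{sec:background}

Here we introduce the objects of the proof and state the analytic facts that we need.

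\subsection{Covers and their border}

\begin{define}
A \textbf{cover} is a quadruple $(C,R,S,D)$ of finite subsets of $\Z$, with $|C|,|R|\ge2$, such that
$$
x+y\in S\quad\text{or}\quad x-y\in D\qquad\text{for all }(x,y)\in C\times R.
$$
Its \textbf{defect} is $\kappa:=|S|+|D|-|C|-|R|+2$. Its \textbf{box} is the smallest rectangle $[x_0,x_1]\times[y_0,y_1]$ containing $C\times R$.
\end{define}

If lines cover the board, we let $C,R\subset I_n$ index the unused columns and rows, and we let $S,D\subset[-n,n]$ index the used diagonals meeting the board. This is a cover as soon as $|C|,|R|\ge2$. The maps
\begin{equation}\label{symmetry}
(C,R,S,D)\mapsto(C,-R,D,S),\qquad (C,R,S,D)\mapsto(R,C,S,-D)
\end{equation}
preserve covers and defects. They generate a group permuting the four sides of the box transitively, so we will often argue on the bottom side only.

For $y\in R$ and $x\in C$ respectively, put
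\begin{align*}
E(y)&:=\sum_{z=x_0}^{x_1}\bigl(\one_S(z+y)+\one_D(z-y)-\one_C(z)\bigr),\\
E'(x)&:=\sum_{z=y_0}^{y_1}\bigl(\one_S(x+z)+\one_D(x-z)-\one_R(z)\bigr).
\end{align*}
Every summand is non-negative.

\begin{lemma}\label{border}
Let $J:=[x_0+y_0,x_1+y_1]$ and $J':=[x_0-y_1,x_1-y_0]$. Then
$$
E(y_0)+E(y_1)+E'(x_0)+E'(x_1)+2|S\setminus J|+2|D\setminus J'|\le2\kappa .
$$
In particular $\kappa\ge0$.
\end{lemma}

\begin{proof}
On the four closed sides of the box, $x+y$ runs twice through the integers of $J$, with two additional values coming from corners. The same holds for $x-y$ and $J'$. Hence the first four terms add up to at most $2|S\cap J|+2|D\cap J'|+4-2|C|-2|R|$.
\end{proof}

Consider a sequence of coverings of boards, with $n\to\infty$, using at most $m=n/2+o(n)$ lines in each direction. Then $|C|,|R|\ge n-m$ and $|S|,|D|\le m$. As $\kappa\ge0$, we obtain
\begin{equation}\label{sizes}
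|C|,\ |R|,\ |S|,\ |D|=n/2+o(n),\qquad \kappa=o(n).
\end{equation}

\subsection{Tools from analysis}

Write $e(\theta):=e^{2\pi i\theta}$, and let $\|\theta\|$ be the distance from $\theta$ to $\Z$. For a finitely supported function $f$ on $\Z$, put $\hat f(\xi):=\sum_x f(x)e(-x\xi)$.

\begin{theorem}[Erd\H os--Tur\'an, {\cite[Chapter 2, Theorem 2.5]{KN}}]\label{ET}
There is an absolute constant $K_0$ such that, for all $\theta_1,\ldots,\theta_L\in\R/\Z$, every arc $I$ and every integer $M\ge1$,
$$
\frac{\#\{l\mid\theta_l\in I\}}{L}\le|I|+K_0\Bigl(\frac1M+\sum_{q=1}^M\frac1{qL}\Bigl|\sum_{l=1}^Le(q\theta_l)\Bigr|\Bigr).
$$
\end{theorem}

We also use two standard facts about translations. The first is the Kolmogorov--Riesz theorem, see \cite[Theorem 4.26]{B}.

\begin{prop}\label{translations}
\begin{enumerate}[label=(\roman*)]
\item A bounded sequence $(f_n)$ in $L^1(\R)$, supported in a fixed bounded interval, has a convergent subsequence if $\sup_n\|f_n(\cdot+h)-f_n\|_1\to0$ as $h\to0$.
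\item If $f\in L^1(\R)$ and $\sup_{h>0}\|f(\cdot+h)-f\|_1/h<\infty$, then $f$ agrees almost everywhere with a function of bounded variation.
\end{enumerate}
\end{prop}

\section{Periodicity of almost optimal covers}\label{sec:periodic}

We first establish the following estimate. The important point is that the period $N$ does not depend on the cover.

\begin{prop}\label{period}
There are absolute constants $K>0$ and $N\in4\Z_{>0}$ with the following property. Let $(C,R,S,D)$ be a cover of defect $\kappa$ in which each of $C,R$ has at least $n/3$ elements and lies in a set of $n$ consecutive integers. Let $j$ be an integer with $\max(\kappa,1)\le j\le n/100$. Then, for $Z\in\{C,R,S,D\}$ and $h\in N\Z$,
$$
|Z\sd(Z+h)|\le K\bigl(j+h^2n/j^2\bigr).
$$
\end{prop}

The argument has three steps. Each of the lowest $j$ rows of $R$ gives an approximate linear relation among $C,S,D$. These relations force the rows to be densely packed. Then they confine the Fourier transforms to the neighborhood of rationals with bounded denominator.

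\subsection{The lowest rows}

Fix a cover and an integer $j$ as in Proposition \ref{period}. Let $T$ be the set of differences $y-y_0$, where $y$ runs over the $j$ smallest elements of $R$. Define functions on $\Z$ by
$$
a(x):=\one_S(x+y_0)\one_{[x_0,x_1]}(x),\qquad b(x):=\one_D(x-y_0)\one_{[x_0,x_1]}(x),\qquad u:=\one_C.
$$

\begin{lemma}\label{relation}
For $t\in T$ one has $\|a(\cdot+t)+b(\cdot-t)-u\|_1\le8j$.
\end{lemma}

\begin{proof}
Put $y:=y_0+t$, $S^y:=S\cap[x_0+y,x_1+y]$ and $D^y:=D\cap[x_0-y,x_1-y]$. The function
$$
x\mapsto\one_{S^y}(x+y)+\one_{D^y}(x-y)-u(x)
$$
is non-negative, with sum $E(y)=|S^y|+|D^y|-|C|$. Replacing $S^y,D^y$ by $S^{y_0},D^{y_0}$ turns it into the function in the statement. So the norm to be estimated is at most $E(y)+\Delta\le E(y_0)+2\Delta$, where
$$
\Delta:=|S^y\sd S^{y_0}|+|D^y\sd D^{y_0}|.
$$
Each diagonal counted by $\Delta$ meets a vertical side of the box at a height in $[y_0,y]$. This interval contains at most $j$ elements of $R$, whence $\Delta\le2j+E'(x_0)+E'(x_1)$. By Lemma \ref{border}, the norm is at most $4j+4\kappa\le8j$.
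\end{proof}

\begin{lemma}\label{cluster}
Some set of $800j$ consecutive integers contains at least $j/2$ elements of $T$.
\end{lemma}

\begin{proof}
Let $t,t'\in T$ with $h:=t-t'\ge800j$, and put $\varphi:=a(\cdot+t+t')-b$. Then
$$
\varphi(x-t')-\varphi(x-t)=\bigl(a(x+t)+b(x-t)\bigr)-\bigl(a(x+t')+b(x-t')\bigr),
$$
so Lemma \ref{relation} gives $\|\varphi(\cdot+h)-\varphi\|_1\le16j$. Since $h\le n$, each residue class modulo $h$ meets the support of $\varphi$ in at most $4n/h$ points. On this class, $|\varphi|$ is bounded by the total variation of $\varphi$ along the class. Summing over the classes, we get
\begin{equation}\label{close}
\|a(\cdot+t+t')-b\|_1\le64jn/h\le0.08\,n.
\end{equation}

Suppose that $t_1,t_2,t_3\in T$ have pairwise distances at least $800j$. Apply \eqref{close} to the pairs $\{t_1,t_2\}$ and $\{t_2,t_3\}$, and translate by $t_1-t_2$. This gives
$$
\|a(\cdot+2t_1)-a(\cdot+t_1+t_3)\|_1\le0.16\,n.
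$$
The pair $\{t_1,t_3\}$ then yields $\|a(\cdot+t_1)-b(\cdot-t_1)\|_1\le0.24\,n$. By Lemma \ref{relation},
$$
\|2a(\cdot+t_1)-u\|_1\le0.24\,n+8j\le0.32\,n.
$$
But $2a(\cdot+t_1)-u$ takes an odd value at every point of $C$, and $|C|\ge n/3$. So no such triple exists. Hence two sets of $800j$ consecutive integers, chosen greedily, cover $T$.
\end{proof}

\subsection{A bounded period}

\begin{proof}[Proof of Proposition \ref{period}]
For a unit vector $(A,B,U)\in\mathbb C^3$, the function $P(\theta):=Ae(\theta)+Be(-\theta)-U$ has at most two zeros on $\R/\Z$. By compactness of the unit sphere, there is an absolute $\eta>0$ such that $\{|P|<\eta\}$ always has measure at most $1/6400$. This set consists of at most two arcs, since $|P|^2$ is a trigonometric polynomial of degree at most two.

Fix an integer $M\ge4$ with $K_0(2+\log M)/M\le1/12800$. Put $N:=M!$ and
$$
\Omega:=\{\xi\in\R/\Z\mid \|q\xi\|\ge M/j\ \text{ for }1\le q\le M\}.
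$$
Let $\xi\in\Omega$, and let $t$ run over the $L=800j$ consecutive integers of Lemma \ref{cluster}. For $1\le q\le M$ we have $|\sum_te(qt\xi)|\le1/(2\|q\xi\|)\le L/M$. By Theorem \ref{ET}, at most
$$
L\Bigl(\frac1{6400}+\frac2{12800}\Bigr)=\frac j4
$$
of these integers satisfy $|P(t\xi)|<\eta$. So at least $j/4$ elements of $T$ satisfy $|P(t\xi)|\ge\eta$. By homogeneity,
$$
\sum_{t\in T}\bigl|\hat a(\xi)e(t\xi)+\hat b(\xi)e(-t\xi)-\hat u(\xi)\bigr|^2\ge\frac{j\eta^2}4\bigl(|\hat a(\xi)|^2+|\hat b(\xi)|^2+|\hat u(\xi)|^2\bigr).
$$
The function in Lemma \ref{relation} has absolute value at most $2$. Hence, by Parseval's identity, each summand on the left has integral at most $16j$. Therefore
$$
\int_\Omega\bigl(|\hat a|^2+|\hat b|^2+|\hat u|^2\bigr)\le64j/\eta^2.
$$
If $\xi\notin\Omega$ and $h\in N\Z$, then $\|h\xi\|\le|h|M/j$. Each $f\in\{a,b,u\}$ is the indicator function of at most $n$ integers, so
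$$
\|f(\cdot+h)-f\|_1=\int_{\R/\Z}|e(h\xi)-1|^2|\hat f(\xi)|^2\,d\xi\le\frac{256j}{\eta^2}+\Bigl(\frac{2\pi hM}{j}\Bigr)^2n.
$$
This is the required estimate for $C$, and for the parts of $S$ and $D$ that meet the bottom side. By \eqref{symmetry}, it also holds for $R$ and for the parts of $S$ and $D$ that meet any other side. By Lemma \ref{border}, at most $\kappa\le j$ diagonals meet no side. As $|Z\sd(Z+h)|$ is subadditive under unions, the result follows.
\end{proof}

\subsection{Passing to the limit}

From now on, $N$ is as in Proposition \ref{period}. Put $\Gamma:=\Z/N\Z$ and $\Lambda:=\R\times\Gamma$. We give $\Lambda$ the product of Lebesgue measure and the uniform probability on $\Gamma$, and we identify $\R$ with $\R\times\{0\}$. Subsets of $\Lambda$ are considered up to null sets.

\begin{define}
A \textbf{tight cover} is a quadruple $(C,R,S,D)$ of subsets of $\Lambda$ of measure $1$ such that each of $C,R$ lies over a real interval of length $2$, and such that $x+y\in S$ or $x-y\in D$ for almost all $(x,y)\in C\times R$.
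\end{define}

Let $\iota_n:\Z\to\Lambda$ be the homomorphism $z\mapsto(2z/n,\ z\bmod N)$. The \textbf{cells} $\iota_n(z)+[0,2N/n)$, for $z\in\Z$, partition $\Lambda$ and have measure $2/n$. For $Z\subset\Z$, let $Z^\flat$ be the union of the cells of its elements.

\begin{prop}\label{limit}
Let $(C_n,R_n,S_n,D_n)$ come from a sequence of coverings of boards satisfying \eqref{sizes}. Along a subsequence, the indicator functions of $C_n^\flat,R_n^\flat,S_n^\flat,D_n^\flat$ converge in $L^1(\Lambda)$ to those of a tight cover $(C,R,S,D)$ with $C,R\subset[-1,1]\times\Gamma$.
\end{prop}

\begin{proof}
Let $Z_n$ be one of the four sequences and let $0<\varepsilon<1/100$. For large $n$, Proposition \ref{period} applies with $j=\lfloor\varepsilon n\rfloor$ and gives
\begin{equation}\label{equi}
|Z_n\sd(Z_n+h)|\le2K\varepsilon n\qquad(h\in N\Z,\ |h|\le\varepsilon^2n).
\end{equation}
The measure of $Z_n^\flat\sd(Z_n^\flat+\tau)$ is an affine function of $\tau\in\R$ between consecutive multiples of $2N/n$. So it is at most $4K\varepsilon$ for $|\tau|\le\varepsilon^2$ and large $n$. For each of the finitely many other $n$, it tends to $0$ with $\tau$. Thus Proposition \ref{translations}(i) applies on each component of $\Lambda$. The limits are indicator functions, and they have integral $1$ by \eqref{sizes}.

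Let $x$ and $y$ lie in the cells of $x'\in C_n$ and $y'\in R_n$. Then $x+y$ lies in the cell of $x'+y'$ or of $x'+y'+N$, and $x-y$ lies in the cell of $x'-y'$ or of $x'-y'-N$. So, if $x+y\notin S_n^\flat$ and $x-y\notin D_n^\flat$, then
$$
x'+y'\in S_n\setminus(S_n-N)\qquad\text{or}\qquad x'-y'\in D_n\setminus(D_n+N).
$$
By \eqref{equi} this happens for $o(n^2)$ pairs $(x',y')$, that is, on a subset of $\Lambda^2$ of measure $o(1)$. Hence the covering condition holds in the limit.
\end{proof}

\section{Tight covers}\label{sec:tight}

For $Z\subset\Lambda$ and $x\in\R$, let $Z_x\subset\Gamma$ be the fiber of $Z$ over $x$, and put $\rho_Z(x):=|Z_x|/N$. Let $\supp Z$ be the closed support of the restriction of the measure to $Z$. The \textbf{box} of a tight cover is the smallest rectangle in $\R^2$ containing the real projection of $\supp C\times\supp R$. Tight covers are preserved by \eqref{symmetry}, and by the translation of $C,R,S,D$ by $p,q,p+q,p-q$ for $p,q\in\R$. We will prove the following.

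\begin{theorem}\label{classification}
The box of a tight cover is a square. Translate it to $[-w,w]^2$, where $w\le1$. Then one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item For some integer $\nu$ with $1\le\nu\le4w$,
$$
\rho_S=\rho_D=\tfrac1\nu\one_{[-\nu/2,\,\nu/2]},\qquad
\rho_C=\rho_R=\tfrac1\nu\bigl(\one_{[-w,\,-w+\nu/2]}+\one_{[w-\nu/2,\,w]}\bigr).
$$
\item $C=R=[-\frac12,\frac12]\times\Gamma$, and $S,D\subset[-1,1]\times\Gamma$.
\item $C=[-1,1]\times(f+2\Gamma)$ and $R=[-1,1]\times(g+2\Gamma)$ for some $f,g\in\Gamma$. Moreover there are $\lambda_0,\lambda_2\ge0$ with $\lambda_0+\lambda_2=2$ such that
\begin{align*}
S&=\bigcup_{i\in\{0,2\}}[-\lambda_i,\lambda_i]\times(f+g+i+4\Gamma),\\
D&=\bigcup_{i\in\{0,2\}}[-\lambda_i,\lambda_i]\times(f-g+i+2+4\Gamma).
\end{align*}
\end{enumerate}
In all cases there is a subgroup $H\subset\Gamma$ of index at most $4$ such that each of $C,R$ is a union of at most two products of an interval and a coset of $H$.
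\end{theorem}

The border count is now an equality. We first deduce that the fibers of $S$ and $D$ are monotone along each side. We then compare the fibers at the corners.

\subsection{The sides of the box}

Fix a tight cover and translate its box to $[0,X]\times[0,Y]$, where $0<X,Y\le2$. Let $F_0,F_1$ be the fibers of $\supp C$ over $0,X$, and let $G_0,G_1$ be those of $\supp R$ over $0,Y$. These four sets are non-empty.

\begin{lemma}\label{sides}
The set $S$ lies over $[0,X+Y]$ and $D$ lies over $[-Y,X]$. For almost all $x\in(0,X)$ and $y\in(0,Y)$, there are partitions
\begin{align}
C_x&=(S_x-g)\sqcup(D_x+g)&&(g\in G_0),\label{bottom}\\
C_x&=(S_{x+Y}-g)\sqcup(D_{x-Y}+g)&&(g\in G_1),\label{top}\\
R_y&=(S_y-f)\sqcup(f-D_{-y})&&(f\in F_0),\label{left}\\
R_y&=(S_{X+y}-f)\sqcup(f-D_{X-y})&&(f\in F_1).\label{right}
\end{align}
\end{lemma}

\begin{proof}
Translations are continuous in $L^1$. So, for every $v\in\supp R$,
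\begin{equation}\label{everyrow}
\one_C(z)\le\one_S(z+v)+\one_D(z-v)\qquad\text{for almost all }z\in\Lambda.
\end{equation}
Take $v=(0,g)$ with $g\in G_0$ and integrate over $[0,X]\times\Gamma$. We get $1\le\int_0^X\rho_S+\int_0^X\rho_D$. Adding the analogous inequalities for the other sides gives
$$
4\le2\int_0^{X+Y}\rho_S+2\int_{-Y}^X\rho_D\le4.
$$
Hence all the inequalities that we integrated are equalities almost everywhere.
\end{proof}

\begin{lemma}\label{monotone}
The fibers of $C,R,S,D$ are piecewise constant, with finitely many pieces. With respect to inclusion:
\begin{enumerate}[label=(\roman*)]
\item $S_s$ is non-decreasing on $(0,X)$ and on $(0,Y)$, and non-increasing on $(Y,X+Y)$ and on $(X,X+Y)$;
\item $D_d$ is non-increasing on $(0,X)$ and on $(X-Y,X)$, and non-decreasing on $(-Y,X-Y)$ and on $(-Y,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry and Lemma \ref{sides}, it is enough to treat $S$ and $D$ over $(0,X)$. Fix $v=(0,g)$ with $g\in G_0$. There are arbitrarily small real $t>0$ with $v+t\in\supp R$, and we only consider such $t$. Define
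$$
a_t(z):=\one_S(z+v+t),\qquad b_t(z):=\one_D(z-v-t)\qquad(z\in[0,X]\times\Gamma),
$$
and extend these functions by zero. Define $a,b$ in the same way with $t=0$, so that $a+b=\one_C$ by \eqref{bottom}.

By \eqref{everyrow}, the function $a_t+b_t-a-b$ is non-negative. Its integral is at most $2t$. Also $\|a_t-a(\cdot+t)\|_1\le2t$ and $\|b_t-b(\cdot-t)\|_1\le2t$. Therefore $\varphi_t:=a-b(\cdot-t)$ satisfies
$$
\|\varphi_t(\cdot+t)-\varphi_t\|_1=\|a(\cdot+t)+b(\cdot-t)-a-b\|_1\le6t.
$$
It follows that $\|\varphi_t(\cdot+lt)-\varphi_t\|_1\le6lt$ for all integers $l\ge1$. Letting $t\to0$ and $lt\to h$, we obtain $\|\varphi(\cdot+h)-\varphi\|_1\le6h$ for $\varphi:=a-b$ and all $h>0$. Now $\varphi$ is integer-valued, so by Proposition \ref{translations}(ii) it is a step function on each component of $\Lambda$. Since $ab=0$, the same holds for $a$ and $b$.

Suppose that $a$ drops from $1$ to $0$ at a point $z_0$ over $(0,X)$. For small $t$ and $z\in z_0+(-t,0)$, we have $z\in C$ and $a(z+t)=0$. We also have $b(z-t)=0$, because $a(z-t)=1$. This contradicts \eqref{everyrow} for $v+t$. So $a$ is non-decreasing over $(0,X)$. The mirror argument shows that $b$ is non-increasing.
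\end{proof}

From now on we ignore the finitely many break points. By Lemma \ref{monotone}, $F_0$ and $F_1$ are the fibers of $C$ near the two ends of $(0,X)$. Likewise $G_0$ and $G_1$ are the fibers of $R$ near the two ends of $(0,Y)$.

\subsection{The corners of the box}

\begin{lemma}\label{corners}
The sets $F_0,F_1,G_0,G_1$ have the same size $q$ and the same stabilizer $H$ under translation. Near each end of each side, the corresponding fibers of $S$ and $D$ have at most $|H|$ elements each, and $q$ elements in total. In particular $q=|H|$ or $q=2|H|$.
\end{lemma}

\begin{proof}
Take $x$ near an end of $(0,X)$, so that $C_x=F_i$. By \eqref{bottom}, we have $|S_x|+|D_x|=|F_i|>0$ and
\begin{equation}\label{inclusions}
\sigma-G_0\subset F_i\quad(\sigma\in S_x),\qquad \delta+G_0\subset F_i\quad(\delta\in D_x).
\end{equation}
So $|G_0|\le|F_i|$. In the same way, \eqref{top} gives $|G_1|\le|F_i|$, while \eqref{left} and \eqref{right} give the reverse inequalities. Thus the four sizes agree, and the inclusions \eqref{inclusions} are equalities. Hence $F_i$ is a translate of $G_0$ or of $-G_0$, so it has the same stabilizer $H$. Moreover each of $S_x,D_x$ lies in one coset of $H$. The other sides are treated alike. Finally $q$ is a positive multiple of $|H|$ and is at most $2|H|$.
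\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
Let $\nu$ be the index of $H$, so that $H=\nu\Gamma$.

First suppose that $q=2|H|$. The fibers of $S$ and $D$ have size $|H|$ at both ends of each side. By monotonicity they are constant along that side. So $\rho_S=1/\nu$ on $(0,X+Y)$ and $\rho_D=1/\nu$ on $(-Y,X)$, while $C=[0,X]\times F_0$ and $R=[0,Y]\times G_0$. These sets have measure $1$, whence $X=Y=\nu/2$. This is case (i), with $w=\nu/4$.

\medskip
Now let $q=|H|$, so that $F_0,F_1,G_0,G_1$ are cosets of $H$. By \eqref{bottom}, the fiber $C_x=(S_x-G_0)\cup(D_x+G_0)$ is $H$-invariant.

Assume that $C\ne[0,X]\times F_0$. Consider any partition $C_x=A_x\sqcup B_x$ over $(0,X)$ with $A_x$ non-decreasing and $B_x$ non-increasing. Each of \eqref{bottom} and \eqref{top} provides one. By monotonicity, $A_x\subset F_1$ and $B_x\subset F_0$. We claim that the partition is determined by $C$.

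If $F_0\ne F_1$, then $A_x=C_x\cap F_1$ and $B_x=C_x\cap F_0$. If $F_0=F_1$, then each $C_x$ is $F_0$ or empty, and by our assumption it is empty on some interval. To the left of this interval $A_x$ is empty, and to its right $B_x$ is empty. This proves the claim. In both cases we also find $p,p'\in(0,X)$ such that
$$
B_x=\begin{cases}F_0&(x<p),\\ \emptyset&(x>p),\end{cases}
\qquad
A_x=\begin{cases}\emptyset&(x<p'),\\ F_1&(x>p').\end{cases}
$$

The term involving $S$ is $A_x$ in \eqref{bottom} and $B_x$ in \eqref{top}. So $\rho_S$ vanishes on $(0,p')$ and on $(Y+p,X+Y)$, and it equals $1/\nu$ on $(p',X)$ and on $(Y,Y+p)$. If $X<Y$, it also equals $1/\nu$ on $(X,Y)$. Indeed it is non-decreasing on $(0,Y)$, and it is at most $1/\nu$ just below $Y$ by Lemma \ref{corners}. Thus
$$
\rho_S=\tfrac1\nu\one_{(p',\,Y+p)}.
$$
Since $S$ and $C$ have measure $1$, we get $Y+p-p'=\nu=p+X-p'$. Hence $X=Y$. The terms involving $D$ in \eqref{bottom} and \eqref{top} now give $\rho_D=\frac1\nu\one_{(p'-X,\,p)}$. Then \eqref{left} gives
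$$
\rho_R=\tfrac1\nu\bigl(\one_{(p',X)}+\one_{(0,X-p')}\bigr).
$$
As $R$ has measure $1$, we obtain $X-p'=\nu/2$, and so $p=\nu/2$. This is again case (i). Moreover $C=([0,p]\times F_0)\cup([p',X]\times F_1)$. If $R\ne[0,Y]\times G_0$, the symmetric argument gives case (i) and the same description of $R$.

\medskip
It remains to consider $q=|H|$ with $C=[0,X]\times F_0$ and $R=[0,Y]\times G_0$. Here $X=Y=\nu$, so $\nu\le2$. If $\nu=1$, we are in case (ii) by Lemma \ref{sides}.

Let $\nu=2$, and write $F_0=f+2\Gamma$ and $G_0=g+2\Gamma$. By \eqref{bottom}, the complement of $D_x+g$ in $F_0$ is $S_x-g$. So the complement of $D_x+g+2$ is $S_x-g+2$. By \eqref{bottom} for $g+2$, it is also $S_x-g-2$. Hence $S_x$ and $D_x$ are $4\Gamma$-invariant subsets of $f+g+2\Gamma$. The same holds along the other sides.

Translate the box to $[-1,1]^2$. In the coordinates $s=x+y$, $d=x-y$, its boundary is $|s|+|d|=2$. For $i\in\{0,2\}$, apply Lemma \ref{sides} to the residues $(f+i,g)\in F_0\times G_0$. At almost every point of this boundary we get
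$$
\one_S(s,f+g+i)+\one_D(d,f-g+i)=1.
$$
So the first term depends only on $|s|$. By Lemma \ref{monotone}, it is the indicator function of $|s|<\lambda_i$ for some $\lambda_i\in[0,2]$. The second term is then that of $|d|<2-\lambda_i$. Since $S$ has measure $1$, we have $\lambda_0+\lambda_2=2$. This is case (iii).

In each case we found that $\nu\le4$ and that $C,R$ have the form stated in the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
If the statement fails for some $\varepsilon$, there is a sequence of counterexamples satisfying \eqref{sizes}. Pass to a limit by Proposition \ref{limit}, and let $H=\nu\Gamma$ be as in Theorem \ref{classification}. Then $\iota_n^{-1}(C)$ is a union of at most two progressions of difference $\nu$, and $(\iota_n^{-1}(C))^\flat$ converges to $C$. Hence $|C_n\sd\iota_n^{-1}(C)|=o(n)$. The same holds for $R_n$, which is a contradiction.
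\end{proof}

\section{Dominating sets of queens}\label{sec:queens}

We now bring back the queens. Cases (i) and (ii) of Theorem \ref{classification} will be excluded by short computations. Case (iii) is the limit shape of dominating sets that occupy every other row and column, and we deal with it first.

\subsection{Two forced equalities}

Write $z_+:=\max(z,0)$. By the \textbf{law} of a function under a finite measure we mean the push-forward of that measure.

\begin{prop}\label{nomeasure}
Let $\lambda_0,\lambda_2\ge0$ with $\lambda_0+\lambda_2=2$. There are no positive measures $\mu_0,\mu_2$ on $\R^2$ such that:
\begin{enumerate}[label=(\alph*)]
\item under $\mu:=\mu_0+\mu_2$, the laws of $x$ and of $y$ have density $\frac12\one_{[-1,1]}$;
\item under $\mu_i$, the laws of $x+y$ and of $x-y$ have density $\frac14\one_{[-\lambda_i,\lambda_i]}$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that they exist. Integrating $(x+y)^2+(x-y)^2=2x^2+2y^2$ gives $\lambda_0^3+\lambda_2^3=4$. Together with $\lambda_0+\lambda_2=2$, this yields
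\begin{equation}\label{lambdas}
\lambda_0\lambda_2=\tfrac23,\qquad\lambda_0^2+\lambda_2^2=\tfrac83.
\end{equation}

Let $u$ be the larger and $v$ the smaller of $|x+y|$ and $|x-y|$. Then
$$
u=|x|+|y|,\qquad\max(|x|,|y|)=\frac{u+v}2,\qquad\min(|x|,|y|)=\frac{u-v}2.
$$
The measure $\mu_i$ has mass $\lambda_i/2$. Under it, the laws of $u$ and $v$ add up to Lebesgue measure on $[0,\lambda_i]$. We have
$$
u\le\frac{\lambda_i}2+\Bigl(u-\frac{\lambda_i}2\Bigr)_++\Bigl(v-\frac{\lambda_i}2\Bigr)_+,
$$
with equality exactly when $v\le\lambda_i/2\le u$. The integral of the right-hand side under $\mu_i$ is $\lambda_i^2/4+\lambda_i^2/8$. By (a) and \eqref{lambdas},
$$
1=\int(|x|+|y|)\,d\mu\le\tfrac38(\lambda_0^2+\lambda_2^2)=1.
$$
So $v\le\lambda_i/2\le u$ holds $\mu_i$-almost everywhere. Consequently, under $\mu_i$, the law of each of
$$
p_i:=u-\lambda_i/2,\qquad q_i:=\lambda_i/2-v
$$
is Lebesgue measure on $[0,\lambda_i/2]$. Moreover, $\mu_i$-almost everywhere,
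\begin{equation}\label{minmax}
\min(|x|,|y|)=\frac{p_i+q_i}2,\qquad\max(|x|,|y|)=\frac{\lambda_i}2+\frac{p_i-q_i}2\ge\frac{\lambda_i}4.
\end{equation}

Put $\tau:=\min(\lambda_0,\lambda_2)/4$, which is positive by \eqref{lambdas}. Let $\psi(z):=((\tau-z)_+)^2$. By (a), \eqref{minmax} and the convexity of $\psi$,
\begin{align*}
2\int_0^\tau\psi&=\int\bigl(\psi(|x|)+\psi(|y|)\bigr)\,d\mu=\sum_i\int\psi\Bigl(\frac{p_i+q_i}2\Bigr)\,d\mu_i\\
&\le\sum_i\int\frac{\psi(p_i)+\psi(q_i)}2\,d\mu_i=2\int_0^\tau\psi.
\end{align*}
So equality holds a second time. The convexity inequality is strict whenever $p_i<\tau$ and $p_i\ne q_i$. Hence $p_0=q_0$ at $\mu_0$-almost every point of $\{p_0<\tau\}$, a set of $\mu_0$-mass $\tau$. By \eqref{minmax}, the four lines $x=\pm\lambda_0/2$, $y=\pm\lambda_0/2$ then carry positive mass. This contradicts (a).
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{main}]
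Suppose that the theorem is false. Then, along a sequence $n\to\infty$, there are dominating sets $\mathcal P_n$ of at most $n/2+o(n)$ queens. Their covers satisfy \eqref{sizes}. By Proposition \ref{limit}, we may assume that they converge to a tight cover $(C,R,S,D)$. We may also assume that the measures
$$
\frac2n\sum_{(x,y)\in\mathcal P_n}\delta_{(\iota_n(x),\,\iota_n(y))},
$$
which have bounded mass and lie in a fixed compact subset of $\Lambda^2$, converge weakly to a measure $\mu$.

By \eqref{sizes}, the queens occupy $|\mathcal P_n|-o(n)$ distinct lines in each direction. So the laws of $x$, $y$, $x+y$, $x-y$ under $\mu$ are the restrictions of the measure of $\Lambda$ to
\begin{equation}\label{marginals}
([-1,1]\times\Gamma)\setminus C,\qquad([-1,1]\times\Gamma)\setminus R,\qquad S,\qquad D,
\end{equation}
respectively. Let $(p,q)$ be the center of the box. We go through the cases of Theorem \ref{classification}. In integrals and inequalities, $x$ and $y$ stand for their real parts.

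\medskip
Consider case (i). By \eqref{marginals}, the integrals of $x$, $y$, $x+y$, $x-y$ under $\mu$ are $-p$, $-q$, $p+q$, $p-q$. Hence $p=q=0$. It follows that
$$
\int(x\pm y)^2\,d\mu=\frac{\nu^2}{12},\qquad
\int x^2\,d\mu=\int y^2\,d\mu=\frac23-\frac{\nu^2}{48}-\Bigl(w-\frac\nu4\Bigr)^2.
$$
The identity $(x+y)^2+(x-y)^2=2x^2+2y^2$ now gives
$$
\frac{\nu^2}4+4\Bigl(w-\frac\nu4\Bigr)^2=\frac83.
$$
Since $\nu/4\le w\le1$, the left-hand side is at most $5/2$ for $\nu=1,2,3$, and it equals $4$ for $\nu=4$. So this case does not occur.

\medskip
In case (ii), \eqref{marginals} shows that $|x-p|>\frac12$ and $|y-q|>\frac12$ hold $\mu$-almost everywhere. Then one of the two numbers $|(x-p)\pm(y-q)|$ exceeds $1$. This contradicts the location of $S$ and $D$.

\medskip
In case (iii), the box is $[-1,1]^2$. By \eqref{marginals}, the residue of $x$ lies in $f+1+2\Gamma$ for $\mu$-almost all $(x,y)$. So the residues of $x+y$ and $x-y$ add up to $2f+2$ modulo $4$. For $i\in\{0,2\}$, the conditions
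$$
x+y\equiv f+g+i\pmod 4\qquad\text{and}\qquad x-y\equiv f-g+i+2\pmod4
$$
on residues are therefore equivalent $\mu$-almost everywhere. Restrict $\mu$ to the set where they hold, and let $\mu_i$ be the image of this restriction in $\R^2$. By \eqref{marginals} and Theorem \ref{classification}(iii), the measures $\mu_0,\mu_2$ satisfy (a) and (b) of Proposition \ref{nomeasure}. This is the final contradiction.
\end{proof}

Theorems \ref{known} and \ref{main} together give
$$
\frac12<\liminf_{n\to\infty}\frac{\gamma(Q_n)}n\le\limsup_{n\to\infty}\frac{\gamma(Q_n)}n\le\frac{101}{200}.
$$
We leave open the values of these two limits, as well as the least $k$ for which Conjecture \ref{conj} fails.

\end{document}
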